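\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\G{\Gamma}
\def\s{\sigma}
\def\C{\mathbb C}
\def\Ab{\mathcal A}
\def\wt{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Jacobians of curves with involution]{A short proof of Krichever's characterization of Jacobians of curves with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krichever gave two characterizations of the Jacobians of ramified double covers, each by an equation on the intersection of the theta divisor with a translate of an abelian subvariety. We give short proofs of both. The involution is defined near one point by equating two explicit meromorphic functions. It extends to the whole curve because it preserves the function field.
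\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Schottky problem asks which principally polarized abelian varieties (ppav) are Jacobians. Shiota \cite{shiota} answered it in terms of the KP equation, as Novikov had conjectured. Krichever \cite{flex,tri} then proved Welters' conjecture that one trisecant of the Kummer variety is enough. His theorem includes two degenerate cases, the flex and the tangent trisecant; for an algebro-geometric approach to these see \cite{acp}.

In \cite{K} (see also \cite{icm}) Krichever singled out, in each degenerate case, the Jacobians of curves having an involution with fixed points. This built on the study of turning points of the KP hierarchy \cite{kz} and of the elliptic Calogero--Moser and Ruijsenaars--Schneider systems \cite{kn,kz2}. The purpose of this note is to reach the involution without the theory of these hierarchies.

\medskip

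Let $X=\C^g/\Lambda$ be an indecomposable ppav with Riemann theta function $\theta$ and theta divisor $\Theta$. We write $\theta_W=\p_W\theta$ for the derivative along a vector $W$. For $U\ne0$ let $Y_U$ be the Zariski closure in $X$ of the image of $\C U$. It is an abelian subvariety. Given $\zeta\in\C^g$, put $Y=\zeta+Y_U$.

\begin{thm}[\cite{K}]\label{main}
$(X,\theta)$ is the Jacobian of a smooth curve $\G$ having an involution $\s$ with a fixed point if and only if there are vectors $U\neq0,V,A,\zeta$ and constants $\Omega_1,\Omega_2,b_1$ with the following properties.

$(A)$ For every $Z$, with $z=Ux+Vy+Z$, the functions
\beq\label{upsi}
u=-2\p_x^2\ln\theta(z)+b_1,\qquad \psi=\frac{\theta(z+A)}{\theta(z)}\,e^{\Omega_1x+\Omega_2y}
\eeq
satisfy $(\p_y-\p_x^2+u)\psi=0$.

$(B)$ The scheme $\Theta\cap Y$ is reduced, and
\beq\label{C}
\theta_V|_{\Theta\cap Y}=0 .
\eeq

Moreover, for any such data one can choose $\G$, $\s$ and a fixed point $P$ so that, as $\zeta$ varies, \eqref{C} describes the locus $\Pi$ given by $\zeta+\s(\zeta)=K+2P$, where $K$ is the canonical class. Precisely: every $\zeta$ satisfying $(B)$ lies in $\Pi$, equation \eqref{C} holds for every $\zeta\in\Pi$, and $\Theta\cap Y$ is reduced for general $\zeta\in\Pi$.
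\end{thm}

The passage from \eqref{C} to $\zeta\in\Pi$ uses the reducedness in $(B)$, both in \cite{K} and here; see Remark \ref{example}.

\begin{thm}[\cite{K}]\label{main2}
$(X,\theta)$ is the Jacobian of a smooth curve having an involution with a fixed point if and only if there are nonzero vectors $U,V,A,\zeta$ with $U-A\notin\Lambda$, and constants $\Omega_0,\Omega_1,b_1$ and $b_2\ne0$, with the following properties.

$(A)$ For every $Z$, with $z=Ux+Vy+Z$ and $T=e^{\p_x}$, the functions
\[
u=b_1+(T-1)\p_y\ln\theta(z),\qquad \psi=\frac{\theta(z+A)}{\theta(z)}\,e^{\Omega_0x+\Omega_1y}
\]
satisfy $(\p_y-T-u)\psi=0$.

$(B)$ The scheme $\Theta\cap Y$ is reduced, it shares no component with $(\Theta+U)\cap Y$, and
\beq\label{Cd}
\theta_V(z)^2+b_2\,\theta(z+U)\theta(z-U)=0,\qquad z\in\Theta\cap Y .
\eeq

Moreover, $U$ is then the class of $P_2-P_1$ for two points exchanged by the involution $\s$. Every $\zeta$ satisfying $(B)$ lies in the locus $\zeta+\s(\zeta)=K+P_1+P_2$, and \eqref{Cd} holds for every $\zeta$ in this locus.
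\end{thm}

\begin{rem}
The condition on components is written in \cite{K} as $\Theta\cap Y\neq(\Theta+U)\cap Y$. We have stated it in the form in which it is explained and used in Section 4 of that paper.
\end{rem}

Like \cite{K}, we start from the known fact that $(A)$ makes $X$ a Jacobian. The problem is to find the involution. In \cite{K} this is done by normalizing Bloch multipliers with a formal coordinate, comparing the Baker--Akhiezer function with its dual, changing the coordinate again to get an anti-self-adjoint pseudo-differential operator, and passing to a commutative ring of differential operators.

We use only the meromorphic functions
\[
\chi_z(p)=\Omega_1(p)+\p_U\ln\theta(z+\Ab(p))
\]
on $\G$, where $\Ab$ is the Abel map and $\Omega_1(p)$ is an abelian integral with one simple pole $P$. For a single $z$, the equation $\chi_z(p)+\chi_{-z}(\s p)=0$ defines $\s$ near $P$. Condition $(B)$ and Liouville's theorem show that the same $\s$ works for all $z$ on $Y$. These functions generate the function field, so $\s$ is an automorphism. In the other direction, a dimension count replaces the pole analysis of the CKP flow.

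The way we remove poles in Lemmas \ref{key} and \ref{key2} is adapted from the inductions in \cite{K}. The identities \eqref{onTheta} and \eqref{onTheta2} are degenerate forms of Fay's formula \cite{fay}, also exploited in \cite{flex,tri}. The use of the divisors $D+\s D$ in Lemma \ref{prym} follows Mumford \cite{mum}.

\section{Preliminaries}

\subsection*{The theta divisor}
Let $X$ be the Jacobian of a smooth curve $\G$ of genus $g\geq1$, so that $\C^g=H^0(K)^*$. Let $\Ab$ be the Abel map with base point $P$. We write divisor classes additively and use the following classical facts \cite{acgh}.

There is a theta characteristic $\kappa$ such that $\theta(z)=0$ exactly when $L_z=\kappa-z$ is effective. Note that $L_{-z}=K-L_z$. If $\theta(z+\Ab(p))$ is not identically zero in $p$, its divisor $D_z$ is the only effective divisor of class $L_z+P$. In the descriptions of the loci in the theorems, $\zeta$ stands for the class $L_\zeta+P$.

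For $z\in\Theta$, the differential $d\theta(z)\in H^0(K)$ is zero if $h^0(L_z)\ge2$. Otherwise it is nonzero, with divisor $D+D'$, where $D\in|L_z|$ and $D'\in|L_{-z}|$. The divisor $\Theta$ is irreducible, no nonzero translation preserves it, and no $\theta_W$ with $W\ne0$ vanishes on all of it.

The first case of the next lemma goes back to \cite{fay2,shiota}.

\begin{lm}\label{line}
Suppose that $U\ne0$ is tangent to $\Ab(\G)$ at $P$, or that $U=\Ab(Q)$ with $Q\neq P$. Then $\Theta$ contains no translate $Y$ of $Y_U$. Equivalently, $\theta$ vanishes identically on no line $z+\C U$.
\end{lm}

\begin{proof}
Let $h(m)$ be the value of $h^0(L_z+mP)$ for general $z\in Y$. It equals $0$ for $m\ll0$ and $m$ for $m\gg0$, and its increments are $0$ or $1$. To get $h(0)=0$ it is therefore enough to show that $h(m)>h(m-1)$ implies $h(m+1)>h(m)$.

So let $z$ be general, and let $s$ be a section of $M=L_z+mP$ with $s(P)\neq0$. In the first case, $h^0$ is constant near $M$ in the direction $U$, so $U$ is orthogonal to $ss'$ for all $s'\in H^0(K-M)$ \cite[Ch.~IV, (4.2)]{acgh}. Thus every $s'$ vanishes at $P$, and $h^0(M+P)>h^0(M)$ by Riemann--Roch. In the second case, $s$ shows that $h^0(M+Q)>h^0(M+Q-P)$. These numbers are $h(m+1)$ and $h(m)$, since translation by $Q-P$ preserves $Y$.
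\end{proof}

\subsection*{Automorphisms}
An automorphism of $\G$ fixing a point has finite order, so it is linear in a suitable coordinate there. If its derivative at that point is $1$, it is the identity.

\begin{lm}\label{extend}
Let $(f_i)$ and $(f'_i)$ be families of meromorphic functions on $\G$. Suppose that the $f_i$ have a simple pole at $P$ and no other common pole, and that the same holds for the $f_i'$ at $P'$. Then a holomorphic germ $\s:(\G,P)\to(\G,P')$ with $f'_i\circ\s=f_i$ for all $i$ extends to an automorphism of $\G$.
\end{lm}

\begin{proof}
The $f_i$ generate the function field of a curve $\G_1$ covered by $\G$. Each point of the fibre through $P$ is a common pole, so this fibre consists of $P$ alone. The cover is unramified at $P$, since the poles there are simple. Hence it has degree one, and the $f_i$ generate $\C(\G)$. So do the $f'_i$. Composition with $\s$ is therefore an automorphism of the field $\C(\G)$, and the corresponding automorphism of $\G$ extends $\s$.
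\end{proof}

Now let $\s$ be an involution with a fixed point. Let $\s_*$ be its action on $\C^g$, and $H^-\subset H^0(K)$ the space of anti-invariant differentials. At a fixed point, invariant differentials have odd order and anti-invariant ones have even order. As $|K|$ has no base points, some $\omega\in H^-$ is nonzero there. Its divisor has the form $D+\s D$. Thus
\[
\Pi=\{z\in X: L_z+\s L_z=K\}
\]
is nonempty. This is the locus in both theorems. It is a fibre of $1+\s_*$, so its tangent space is the $(-1)$-eigenspace of $\s_*$, which is dual to $H^-$.

\begin{lm}\label{prym}
$(i)$ If $z\in\Theta\cap\Pi$, then $d\theta(z)\in H^-$.

$(ii)$ Let $\s_*U=-U\neq 0$. Let $W\ne0$ be tangent to $\Ab(\G)$ at a point $Q$ where some element of $H^-$ is nonzero. Then for general $\zeta\in\Pi$ the scheme $\Theta\cap Y$ is a reduced divisor in $Y$, and $\theta_W$ vanishes on none of its components.
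\end{lm}

\begin{proof}
For $D\in|L_z|$, the divisor $D+\s D$ is that of a differential $\omega$ with $\s^*\omega=\pm\omega$. Its order at a fixed point is even, so $\omega\in H^-$. Since $d\theta(z)$ is a multiple of $\omega$, this proves $(i)$.

Let $n=\dim H^-=\dim\Pi$ and $S=\{z\in\Theta\cap\Pi:\theta_W(z)=0\}$. For $z\in S$ we can arrange that $\omega(Q)=0$. This is automatic if $h^0(L_z)=1$, and otherwise we choose $D$ through $Q$. Such $\omega$ form a projective space of dimension $n-2$, and each allows finitely many $D$. Hence $\dim S\le n-2$. By $(i)$, away from $S$ the form $d\theta$ is nonzero on the tangent space of $\Pi$, so there $\Theta\cap\Pi$ is a smooth hypersurface of $\Pi$. A general fibre $Y$ of $\Pi\to\Pi/Y_U$ meets $S$ in codimension at least two, and is transversal to this hypersurface by Sard's theorem.
\end{proof}

\subsection*{The Baker--Akhiezer function}
A local coordinate $t$ at $P$ determines vectors $U\ne0$ and $V$ by
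\beq\label{jet}
\Ab(p)=-Ut-\tfrac12Vt^2+O(t^3).
\eeq
For $j=1,2$ let $\Omega_j(p)=t^{-j}+O(t)$ be the abelian integral with zero $a$-periods and no other pole. By the bilinear relations, the vectors of $b$-periods are $2\pi iU$ and $2\pi iV$. Hence
\beq\label{chi}
\chi_z(p)=\Omega_1(p)+\p_U\ln\theta(z+\Ab(p))
\eeq
is single-valued on $\G$. If $\theta(z)\neq0$, then $\chi_z=t^{-1}+O(1)$ at $P$, and its other poles lie in $D_z$.

Condition $(A)$ of Theorem \ref{main} holds with $A=\Ab(p)$ and $\Omega_j=\Omega_j(p)$, for every $p\ne P$ \cite{kr77}. We recall why. Near $P$ we have $\psi=e^{x/t+y/t^2}(1+\xi t+\cdots)$, where $2\p_x\xi=u$ for a suitable constant $b_1$. So $\psi^{-1}(\p_y-\p_x^2+u)\psi$ vanishes at $P$. It is single-valued in $p$, with poles bounded by $D_z$. It is therefore a section of $L_z$, and is zero when $\theta(z)\neq0$.

Multiplying the equation in $(A)$ by $\theta(z)^2$ and restricting to $\Theta$ gives
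\beq\label{onTheta}
2\theta_U(z)\bigl(\theta_U(z+A)+\Omega_1\theta(z+A)\bigr)=\bigl(\theta_{UU}(z)+\theta_V(z)\bigr)\theta(z+A).
\eeq
Thus, if $\theta(z)=0$ and $\theta_U(z)\ne0$, the function $\chi_z$ is the constant $(\theta_{UU}+\theta_V)/(2\theta_U)$. Since $\theta$ is even, for such $z$ we obtain
\beq\label{sum}
\chi_z(p)+\chi_{-z}(q)=\frac{\theta_V(z)}{\theta_U(z)},\qquad p,q\in\G .
\eeq

Finally, we quote the degenerate cases of the trisecant theorem.

\begin{thm}[\cite{flex,tri}]\label{input}
$(i)$ If $(A)$ of Theorem \ref{main} holds, then $X$ is the Jacobian of a smooth curve. The identification can be chosen so that \eqref{jet} holds for some $P$ and $t$.

$(ii)$ If $(A)$ of Theorem \ref{main2} holds and $U\notin\Lambda$, then $X$ is the Jacobian of a smooth curve. The identification can be chosen so that $U$ is the class of $P_2-P_1$ and $V$ is tangent to the curve at $P_1$.
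\end{thm}

That $X$ is a Jacobian is Theorem 1.1 of \cite{flex} and of \cite{tri}, respectively. The description of $U$ and $V$ comes from the construction of the curve in those papers, and \cite{K} takes it as known. Because it is not part of the printed statements, we verify it in the Appendix.

\section{Proof of Theorem \ref{main}}

We begin with the ``only if'' part. Let $\s$ fix $P$, and take a coordinate $t$ with $t\circ\s=-t$. We have seen that $(A)$ holds. From $\Ab(\s p)=\s_*\Ab(p)$ we get $\s_*U=-U$ and $\s_*V=V$. So $Y\subset\Pi$ for all $\zeta\in\Pi$, and $V$ is orthogonal to $H^-$. Lemma \ref{prym}$(i)$ now gives \eqref{C} for every $\zeta\in\Pi$. Lemma \ref{prym}$(ii)$ with $Q=P$ gives reducedness for general $\zeta\in\Pi$.

\medskip

For the ``if'' part, assume $(A)$ and $(B)$, and take $\G,P,t$ from Theorem \ref{input}. Since $\Theta$ is ample, Lemma \ref{line} shows that $\Theta\cap Y$ is a nonempty divisor in $Y$. Call a point of it \emph{regular} if $\theta_U\ne0$ there. Regular points are dense in $\Theta\cap Y$. Otherwise, by reducedness, $U$ would be tangent to some component at its general points. That component would contain a line in the direction $U$, contrary to Lemma \ref{line}.

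Let $\wt Y\subset\C^g$ be the affine subspace through $\zeta$ covering $Y$, and let $Y^0=\{z\in\wt Y:\theta(z)\ne0\}$. Fix $z_0\in Y^0$. Both $1/\chi_{z_0}$ and $1/\chi_{-z_0}$ are local coordinates of the form $t+O(t^2)$. So the equation
\[
\chi_{z_0}(p)+\chi_{-z_0}(\s p)=0
\]
defines a holomorphic germ $\s:(\G,P)\to(\G,P)$ with derivative $-1$.

\begin{lm}\label{key}
For every $z\in Y^0$ we have $\chi_z(p)+\chi_{-z}(\s p)=0$ near $P$.
\end{lm}

\begin{proof}
The left-hand side equals $F=\p_U\ln R+c$, where
\[
R(z,p)=\frac{\theta(z+\Ab(p))}{\theta(z-\Ab(\s p))},\qquad c(p)=\Omega_1(p)+\Omega_1(\s p).
\]
The function $c$ is holomorphic at $P$. Expand in powers of $t$:
\[
\ln R=\sum r_n(z)t^n,\qquad F=\sum f_n(z)t^n,\qquad f_n=\p_Ur_n+\mathrm{const}.
\]
The $r_n$ are meromorphic on $\wt Y$ and holomorphic on $Y^0$. A lattice translation changes $\p_U\ln\theta$ by a constant, so the $f_n$ descend to $Y$. They all vanish at $z_0$.

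Suppose that $f_n$ is the first coefficient that is not identically zero. The product
\[
\theta(z+\Ab(p))\,\theta(z-\Ab(\s p))\,F=\theta(z)^2f_n(z)\,t^n+O(t^{n+1})
\]
is holomorphic in $z\in\wt Y$ and small $t$. By \eqref{sum} and \eqref{C} it vanishes whenever $z$ is a regular point. So near such a point $f_n$ has at most a simple pole along $\theta=0$. But $\theta_U\neq0$ there, and a pole of $r_n$ would give $\p_Ur_n$ a pole of order at least two. Hence $r_n$ and $f_n$ are holomorphic near the regular points. These are dense in $\Theta\cap Y$, so $f_n$ has no polar divisor. Thus $f_n$ is constant, equal to $f_n(z_0)=0$, a contradiction.
\end{proof}

By Lemma \ref{line}, a given point of $\G$ lies in neither $D_z$ nor $D_{-z}$ for general $z\in Y^0$. So the families $(\chi_z)$ and $(-\chi_{-z})$, $z\in Y^0$, satisfy the hypotheses of Lemma \ref{extend}. Hence $\s$ extends to an automorphism of $\G$. It fixes $P$ with derivative $-1$, so it is an involution. This proves the ``if'' part.

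\medskip

It remains to identify the locus. By analytic continuation in $p$, Lemma \ref{key} gives
\[
R(z+xU,p)=e^{-xc(p)}R(z,p).
\]
Thus the divisor $D_z-\s D_{-z}$ of $R(z,\cdot)$ is unchanged when $z$ is replaced by $z+xU$. By Lemma \ref{line}, for general $x$ it misses any prescribed point. So it is zero. Taking classes gives $L_z=K-\s L_z$, that is, $Y\subset\Pi$. The point $P$ was chosen without reference to $\zeta$, and only one involution fixes it. Hence every $\zeta$ satisfying $(B)$ lies in the same $\Pi$.

Finally, the odd coordinate $(t-t\circ\s)/2=t+O(t^2)$ gives in \eqref{jet} vectors $U$ and $V'=V+\lambda U$, for some $\lambda\in\C$. By the ``only if'' part, $\theta_{V'}$ vanishes on $\Theta\cap Y$. Evaluating at a regular point gives $\lambda=0$. So the conclusions of the ``only if'' part hold for the given $U$ and $V$. The theorem is proved. \qed

\begin{rem}\label{example}
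We sketch, without using it anywhere, why \eqref{C} alone should not be expected to force $\zeta\in\Pi$. Take the genus $4$ Calogero--Moser spectral curve
\[
k^4-6\wp k^2+4\wp'k-3\wp^2+\alpha(k^2-\wp)+\beta=0,\qquad \wp=\wp(s),
\]
with general $\alpha,\beta$ and $\s(k,s)=(-k,-s)$. Here $Y_U$ is an elliptic curve and $\Theta\cdot Y_U=4$ \cite{kr80}. In the canonical coordinates $k$, $v=k^2-\wp$, $w=k^3-3\wp k+\wp'$, the curve lies on the smooth quadric $4kw=3v^2-\alpha v-\beta$, and $\s$ preserves each ruling. A trigonal pencil $L_\zeta$ thus has $\s L_\zeta=L_\zeta\ne K-L_\zeta$, so $\zeta\notin\Pi$. The Schur function expansion \cite{nak} of $\theta(\zeta+Ux+Vy)$ begins with a multiple of $x^4+12y^2$, and this function is even in $x$ up to an exponential factor. So $\Theta\cap Y$ is a fourfold point, and $\theta_V$ vanishes on this scheme.
\end{rem}

\section{Proof of Theorem \ref{main2}}

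The argument is the multiplicative version of the previous one.

\subsection*{The two-point identity}
Let $P_1=P$ and $P_2\ne P_1$. Let $U=\Ab(P_2)$, computed along a path $\gamma$; we use $\gamma$ to fix all branches near $P_2$. Let $V\ne0$ be tangent to the curve at $P_1$. By Abel's theorem there is a multivalued function $e(p)$ with divisor $P_2-P_1$, with multipliers $1$ on the $a$-cycles and $\exp(2\pi iU_k)$ on the $b$-cycles. Scale it so that $\Ab=-Vt+O(t^2)$ in the coordinate $t=1/e$, and define $\Omega_1(p)=t^{-1}+O(t)$ as before. In this section we put
\[
\chi_z(p)=e(p)\,\frac{\theta(z+\Ab(p))}{\theta(z-U+\Ab(p))} .
\]
This function is single-valued. For general $z$,
\[
\Omega_1(p)+\p_V\ln\theta(z-U+\Ab(p))-\frac{\theta(z-U)}{\theta(z)}\chi_z(p)=\Omega_1(P_2)+\p_V\ln\theta(z).
\]
Indeed, the poles at $P_1$ cancel, so the left-hand side has poles bounded by $D_{z-U}$. It is therefore constant, and the right-hand side is its value at $P_2$.

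After the shift $z\mapsto z+U$, this is condition $(A)$ with $A=\Ab(p)$, $\exp\Omega_0=e(p)$, $\Omega_1=\Omega_1(p)$ and $b_1=\Omega_1(P_2)$. Clearing denominators in $(A)$ gives, for $z\in\Theta$,
\beq\label{onTheta2}
\exp(\Omega_0)\,\theta(z-U)\,\theta(z+A)=-\theta_V(z)\,\theta(z-U+A).
\eeq
So if $\theta(z)=0$ and $\theta(z\pm U)\ne0$, then
\beq\label{prod}
\chi_z(p)\chi_{-z}(q)=-\frac{\theta_V(z)^2}{\theta(z+U)\theta(z-U)},\qquad p,q\in\G .
\eeq

\subsection*{Proof of the theorem}
Let $\s$ have a fixed point. Take $P_1$ general and $P_2=\s P_1$. Choose $\gamma$ through the fixed point so that $\s$ reverses it; then $\s_*U=-U$. Condition $(A)$ holds for any $p\neq P_1,P_2$. Differentiating \eqref{onTheta2} in $p$ at $P_2$, in the coordinate $t\circ\s$, gives on $\Theta$
\beq\label{VV}
b\,\theta(z+U)\theta(z-U)=\theta_V\,\theta_{\s_*V},\qquad b=\lim_{p\to P_1}e(p)e(\s p)\neq0 .
\eeq
On $\Theta\cap\Pi$ we have $\theta_{\s_*V}=-\theta_V$ by Lemma \ref{prym}$(i)$. So \eqref{Cd} holds with $b_2=b$ for all $\zeta\in\Pi$. By Lemma \ref{prym}$(ii)$ with $Q=P_1$, for general $\zeta\in\Pi$ the divisor $\Theta\cap Y$ is reduced and $\theta_V$ vanishes on none of its components. By \eqref{Cd}, neither does $\theta(z-U)$. This proves the ``only if'' part.

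\medskip

Now assume $(A)$ and $(B)$. Since $Y$ is invariant under translation by $U$, neither $\theta(z-U)$ nor $\theta(z+U)$ vanishes on a component of the nonempty set $\Theta\cap Y$. In particular $U\notin\Lambda$, and Theorem \ref{input} puts us in the setting above.

Let $Y^0\subset\wt Y$ be given by $\theta(z)\theta(z+U)\theta(z-U)\ne0$. For $z\in Y^0$, both $\chi_z$ and $\chi_{-z}$ have a simple pole at $P_1$ and a simple zero at $P_2$, and
\beq\label{lead}
\chi_{\pm z}(p)\chi_{\mp z}(q)\sim e(p)e(q),\qquad p\to P_1,\ q\to P_2 .
\eeq
Fix $z_0\in Y^0$, and define a germ $\s:(\G,P_1)\to(\G,P_2)$ by the equation $\chi_{z_0}(p)\chi_{-z_0}(\s p)=b_2$.

\begin{lm}\label{key2}
For every $z\in Y^0$ we have $\chi_z(p)\chi_{-z}(\s p)=b_2$ near $P_1$.
\end{lm}

\begin{proof}
The left-hand side is periodic in $z$ and equals
\[
F=e(p)e(\s p)\frac{R(z,p)}{R(z-U,p)},\qquad R(z,p)=\frac{\theta(z+\Ab(p))}{\theta(z+U-\Ab(\s p))}.
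\]
Here $R(z,P_1)=1$. Write $\ln R=\sum r_nt^n$ and $\ln(F/b_2)=\sum f_nt^n$, with $n\geq1$. Then $r_n$ has poles only on $\theta=0$,
\[
f_n(z)=r_n(z)-r_n(z-U)+\mathrm{const},
\]
and $f_n(z_0)=0$. If $f_n$ is the first nonzero coefficient, then
\[
\theta(z-U+\Ab(p))\,\theta(z+U-\Ab(\s p))\,(F-b_2)=b_2\theta(z-U)\theta(z)f_n(z)t^n+\cdots .
\]
This is holomorphic, and it vanishes on $\Theta\cap Y$ by \eqref{prod} and \eqref{Cd}. By reducedness, $\theta(z-U)f_n(z)$ is holomorphic on $\wt Y$. So at the general points of each component of $\Theta\cap Y$ both $f_n(z)$ and $r_n(z-U)$ are holomorphic, and hence so is $r_n(z)$. Thus $r_n$ is entire. Then $f_n$ is constant, hence zero, a contradiction.
\end{proof}

By Lemma \ref{line}, in each of the families $(\chi_z)$ and $(\chi_{-z})$ the only common pole is $P_1$ and the only common zero is $P_2$. Lemma \ref{extend}, applied to $(\chi_z)$ and $(b_2/\chi_{-z})$, extends $\s$ to an automorphism. Comparing common zeros gives $\s P_2=P_1$. Apply Lemma \ref{key2} at $p$ and at $\s p$, and let $p\to P_1$. By \eqref{lead},
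\[
e(p)e(\s p)\to b_2,\qquad e(\s^2p)e(\s p)\to b_2 .
\]
So $\s^2$ has derivative $1$ at $P_1$, and $\s$ is an involution. The first limit also determines the derivative of $\s$ at $P_1$, so $\s$ does not depend on $\zeta$.

Next, $R$ defines a divisor $\Delta$ on $Y\times\G$. By Lemma \ref{key2} it is invariant under translation by $U$, and by Lemma \ref{line} its support contains no fibre $Y\times\{Q\}$. If $\Delta\ne0$, its support would cut on $Y\times\{P_1\}$ a nonempty $U$-invariant hypersurface contained in $\Theta\cap Y$, contrary to $(B)$. Hence $D_z=\s D_{-z-U}$. Taking classes gives $L_z+\s L_z=K$ on $Y$.

In particular $\s_*U=-U$. So the cycle $\gamma+\s\gamma$ has zero periods and is homologous to zero. Its image in $\G/\s$ is twice the loop covered by $\gamma$, so that loop is homologous to zero too. If the double cover were unramified, the lift $\gamma$ would be closed, which it is not. Thus $\s$ has a fixed point. Finally, \eqref{VV} and Lemma \ref{prym}$(i)$ give \eqref{Cd} for all $\zeta\in\Pi$, with the given $b_2$. The theorem is proved. \qed

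\appendix
\section{The vectors $U$ and $V$}

We deduce the description of $U$ and $V$ in Theorem \ref{input} from the bare fact that $X$ is the Jacobian of a curve $\G$. No involution is involved. That a trisecant makes a divisor on $\Theta$ split is a familiar idea; see \cite{bd}.

The case $g=1$ is clear, so let $g\ge2$. In both parts $A\notin\Lambda$. Otherwise $\psi$ would be an exponential and $u$ a constant, whereas $u$ has a pole along $\Theta$.

Map $\G^{(g-2)}\times\G$ onto $\Theta$ by $(E,p)\mapsto E+p-\kappa$, and let $Z_P$ be the image of $\G^{(g-2)}\times\{P\}$. For $c\notin\Lambda$ and $W\ne0$, let $F_c$ and $G_W$ be the divisors of the pull-backs of $\theta(z+c)$ and $\theta_W(z)$. On a fibre $\{E\}\times\G$ their classes are $K-E-c$ and $K-E$, of degree $g$. We need three observations.

\smallskip
(a) \emph{If $\theta_W$ vanishes on $Z_P$, then $W$ is tangent to the curve at $P$.} Otherwise the differentials vanishing at $P$ and orthogonal to $W$ form a space of dimension $g-2$. No nonzero member of it vanishes on a general $E$, yet $d\theta(E+P-\kappa)$ would be one.

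(b) \emph{If $\theta(z+c)$ vanishes on $Z_P$, then $P+c$ is effective.} Indeed, $K-P-c-E$ is effective for all $E$, so $h^0(K-P-c)\ge g-1$. Now apply Riemann--Roch.

(c) \emph{For $0\le k\le g-1$, the effective classes $\xi$ of degree $k$ with $\xi+c$ effective form a set of dimension less than $k$, empty if $k=0$.} Otherwise all effective $\xi$ would qualify, and translation by $c$ would preserve $\Theta$.

\begin{lm}\label{split}
Let $G_W=M+N$ with $M$ and $N$ effective. Let $\mu(E),\nu(E)$ be their classes on $\{E\}\times\G$, of degrees $m,n$. Suppose that the images of $\mu$ and $\nu$ have dimensions less than $m$ and $n$. Then on the general fibre one of $M,N$ is a single point $P$ independent of $E$, and $W$ is tangent to the curve at $P$.
\end{lm}

\begin{proof}
We have $m,n\geq1$ and $m+n=g$. If $m=1$ or $n=1$, the corresponding map is constant and (a) applies. Otherwise $m,n\le g-2$. The holomorphic $1$-forms on $\G^{(g-2)}$ are the sums $\sum_i\omega(p_i)$ with $\omega\in H^0(K)$. Any $k\le g-2$ linearly independent ones are independent at a general point. So the forms pulled back by $\mu$ and by $\nu$ span spaces of dimensions less than $m$ and $n$. But $\mu(E)+\nu(E)=K-E$, so together they span all $g$ dimensions, a contradiction.
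\end{proof}

\emph{Part $(i)$.} Let $M$ be the polar divisor of the pull-back $h$ of $\p_U\ln\theta(z+A)$. Then $M\le F_A$, and $M\le G_U$ by \eqref{onTheta}. Put $N=G_U-M$. The class $\nu-A$ of $F_A-M$ is effective, so $n\ge1$.

On a general fibre, $h$ has zero $a$-periods and $b$-periods $-2\pi iU$. The residue theorem for $h\omega$ on the dissected curve shows that every $\omega\in H^0(K)$ vanishing on $M$ is orthogonal to $U$. Hence $m\ge1$. Also $m\le g-1$, and a general divisor of such a degree lacks this property. So the image of $\mu$ has dimension less than $m$. By (c) and Lemma \ref{split}, $U$ is tangent to the curve at a point $P$.

Choose $t$ at $P$ with $\Ab=-Ut-\frac12V_0t^2+\cdots$. For $z\in Z_P$ we have $\theta(z+\Ab(p))\equiv0$, so $\theta_U=0$ and $\theta_{UU}=\theta_{V_0}$ there. Then \eqref{onTheta} reads $\theta_{V+V_0}(z)\,\theta(z+A)=0$ on the irreducible variety $Z_P$.

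If the first factor vanishes, then $V+V_0\in\C U$ by (a). If the second does, then $A=\Ab(p)$ for some $p\neq P$ by (b). Subtracting the identities \eqref{onTheta} for $V$ and for $V_0$ then shows that $\theta_{V-V_0}$ is a constant multiple of $\theta_U$ on $\Theta$, so $V-V_0\in\C U$.

A change $t\mapsto t+\lambda t^2$ adds an arbitrary multiple of $U$ to $V_0$. Reversing the signs of $\Ab$ and $t$ replaces $(U,V_0)$ by $(U,-V_0)$. So in both cases we can achieve \eqref{jet}.

\smallskip
\emph{Part $(ii)$.} By \eqref{onTheta2} we can write $G_V=M+N$ with $0\le M\le F_A$ and $0\le N\le F_{-U}$. The classes $\nu-A$ and $\mu+U$ of $F_A-M$ and $F_{-U}-N$ are effective. By (c), Lemma \ref{split} applies, so $V$ is tangent to the curve at a point $P_1$. If $M=P_1$, then $P_1+U$ is effective. If $N=P_1$, then $P_1-U$ is effective by (b), and we reverse the sign of $\Ab$. \qed

\end{document}
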